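\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\hfour}{\mathbf{h4}_1}
\newcommand{\htwo}{\mathbf{h2}_1}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Mob}{\mathcal M}

\title[Tangle replacement and composite spines]{Tangle replacement and composite spines of genus two handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study tangle replacement at a vertex of an arbitrary spatial theta-curve or handcuff graph, allowing toroidal tangles. Suppose that, up to local knots, the graph is neither trivial nor Hopf and the tangle is non-trivial. We show that the resulting handlebody-knot then determines the resulting spatial graph, apart from one explicit family built from non-invertible knots. This follows from a classification of the handlebody-knots with more than one composite spine: up to local knots and mirror image, there are exactly three. The results extend a theorem of Bellettini, Paolini, Paolini and Wang on the prime handcuff graph with four crossings.
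\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper a \emph{spatial graph} is a theta-curve or a handcuff graph in the oriented $3$-sphere $\sphere$, and a \emph{handlebody-knot} is a genus two handlebody in $\sphere$. Two such objects are \emph{equivalent}, written $\cong$, if an orientation-preserving homeomorphism of $\sphere$ carries one to the other. A regular neighborhood $N(\Gamma)$ of a spatial graph is a handlebody-knot with \emph{spine} $\Gamma$. As a handlebody has infinitely many spines, passing from $\Gamma$ to $N(\Gamma)$ loses information.

Let $B$ be a small ball around a vertex of a spatial graph $\Lambda$, and let $x,y,z$ be the points of $\Lambda\cap\partial B$. For a handcuff graph we take $x$ on the bridge, that is, the separating edge. Following Ozawa-Wang \cite{OW}, a \emph{$\tau$-tangle} is a cone on three points embedded in $B$ with ends $x,y,z$. Replacing $\Lambda\cap B$ by a $\tau$-tangle $\alpha$ gives a spatial graph $\Lambda_\alpha$ and a handlebody-knot $V_\alpha:=N(\Lambda_\alpha)$.

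\begin{question}\label{q}
For which $\tau$-tangles $\alpha,\beta$ are $V_\alpha$ and $V_\beta$ equivalent?
\end{question}

Bellettini-Paolini-Paolini-Wang \cite{BPPW} raise the question and answer it for atoroidal tangles when $\Lambda$ is $\hfour$, the $(2,4)$-torus link with a short bridge, or a twist of it. They observe that infinitely many tangles can give the same handlebody-knot when $\Lambda$ is the Hopf handcuff graph $\htwo$, and suggest that more complicated graphs should be more rigid. Uniqueness theorems for decomposing spheres meeting a handlebody-knot in two or three \emph{parallel} disks are proved in Ishii-Kishimoto-Ozawa \cite{IKO} and Bellettini-Paolini-Wang \cite{BPW}. For spheres such as $\partial B$, Ozawa-Wang \cite{OW} classify the essential annuli in the exterior in the atoroidal case.

Here we treat all graphs $\Lambda$ with three necessary or degenerate exceptions, and we drop atoroidality. A \emph{local knot} is a ball meeting a graph in a knotted subarc of an edge. By Suzuki's factorization theorem \cite{Suz} (see also \cite{Mot98,Mot07}), repeated untying of local knots ends in a well-defined \emph{locally unknotted} graph, the \emph{core} $\Lambda^\circ$. The same applies to $\tau$-tangles. Call $\Lambda$ \emph{elementary} if its core is the trivial theta-curve, the trivial handcuff graph or $\htwo$, and call $\alpha$ \emph{elementary} if its core is trivial. A spatial graph is \emph{composite} if it has the form $\Lambda_\alpha$ with $\Lambda$ and $\alpha$ both non-elementary.

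The exceptions involve rational tangles. The \emph{$r$-rational} $\tau$-tangle consists of a trivial cone with one end at $x$, whose other two ends are joined to $y,z$ by a rational $2$-string tangle of slope $r\in\mathbb Q/\mathbb Z$. Signs are as in \cite{BPPW}. Write $\Gamma_r$ for the graph obtained from $\hfour$ with this tangle. Write $\Theta_{r,r'}$ for the theta-curve obtained by gluing the $r$- and $r'$-rational tangles, matching $x$ with $x$. Set
\[\Theta:=\Theta_{\frac25,-\frac13}.\]
For an oriented knot $K$, let $\Theta(K)$ be the result of tying $K$ in the edge $z$ of $\Theta$, directed away from the vertex in the $\frac25$-rational tangle.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a non-elementary spatial graph, and let $\alpha,\beta$ be $\tau$-tangles, not both elementary. Then $V_\alpha\cong V_\beta$ if and only if
\begin{enumerate}
\item $\Lambda_\alpha\cong\Lambda_\beta$, or
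\item after possibly taking the mirror image of both graphs, $\Lambda_\alpha\cong\Theta(K)$ and $\Lambda_\beta\cong\Theta(-K)$ for a non-invertible knot $K$ with reverse $-K$.
\end{enumerate}
In the second case $\Lambda_\alpha\not\cong\Lambda_\beta$.
\end{theorem}

There is thus no exception for handcuff graphs, nor for atoroidal tangles. The hypothesis on $\Lambda$ cannot be removed: on the trivial theta-curve, every rational tangle yields the trivial handlebody-knot. If both tangles are elementary, the replacement only changes local knots. We do not treat that case, nor graphs of higher genus.

Theorem \ref{thm:main} is deduced from a stronger statement, in which $\Lambda$ may vary and spines are compared up to isotopy. The names $\mathbf 5_2=N(\Gamma_{\frac13})$ and $\mathbf 7_{32}=N(\Gamma_{\frac15})$ are those of the handlebody-knot tables; see \cite[Section 2.3]{BPPW}.

\begin{theorem}\label{thm:spines}
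Let $V$ be a handlebody-knot with a locally unknotted composite spine. Up to isotopy in $V$, this is its only composite spine, unless $V$ or its mirror image is one of the following:
\begin{enumerate}
\item $\mathbf 5_2$, which has exactly three, two equivalent to $\Gamma_{\frac13}$ and one to $\Theta_{-\frac13,-\frac13}$;
\item $\mathbf 7_{32}$, which has exactly two, $\Gamma_{\frac15}$ and its mirror image;
\item $N(\Theta)$, which has exactly three, all equivalent to $\Theta$.
\end{enumerate}
In general, two non-isotopic composite spines of a handlebody-knot arise from two spines of one of these, or of its mirror image, by tying the same local knots in edges with a common meridian.
\end{theorem}

In particular, the amphichiral example found in \cite{BPPW} is the only one of its kind.

\begin{corollary}\label{cor:chiral}
Let $\Gamma$ be a composite spatial graph.
\begin{enumerate}
\item $N(\Gamma)$ is amphichiral if and only if $\Gamma$ is amphichiral, or is $\Gamma_{\frac15}$ or its mirror image.
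\item If neither $\Gamma^\circ$ nor its mirror image appears in Theorem \ref{thm:spines}, then every self-homeomorphism of $(\sphere,N(\Gamma))$ is isotopic to one preserving $\Gamma$.
\end{enumerate}
\end{corollary}

Call a non-elementary handcuff graph \emph{prime} if it is locally unknotted and every $\tau$-tangle that a ball cuts out of it is trivial. For such graphs the answer can be read off from the tangles alone. The case $\Lambda=\hfour$ contains the classification of the $V_\alpha$ in \cite[Theorem 1.3]{BPPW}.

\begin{corollary}\label{cor:prime}
Let $\Lambda$ be a non-elementary prime handcuff graph, and let $\alpha,\beta$ be non-trivial and locally unknotted. Then $V_\alpha\cong V_\beta$ if and only if there is an orientation-preserving homeomorphism $(B,\alpha)\to(B,\beta)$ that permutes $x,y,z$ in the same way as some orientation-preserving self-homeomorphism of $(\sphere,\Lambda,B)$.
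\end{corollary}

The proof in \cite{BPPW} starts from a M\"obius band in the exterior, which a general $\Lambda$ does not provide. We instead intersect two decomposing spheres directly. If they have few parallel arcs of intersection, a count of outermost disks leaves a single new configuration, that of $\Theta$. Otherwise both spines give rise to essential annuli, and we compare their framings, as in Lee-Lee \cite{LL} and \cite{BPPW}.

\subsection*{Conventions}
All spaces and maps are piecewise linear. We write $N(\cdot)$ for a regular neighborhood, $E(\cdot)$ for an exterior, and $Z|\Delta$ for $Z$ cut along $\Delta$. A \emph{meridian} of $V$ is an essential curve bounding a disk in $V$. The three \emph{edge meridians} of a spine determine it up to isotopy in $V$. A \emph{longitude} of a solid torus is any curve meeting a meridian disk once. An essential arc in a pair of pants is a \emph{seam} if it joins two boundary components, and a \emph{wave} otherwise. Two curve systems \emph{cross} if they cannot be isotoped apart.

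\section{Tangle replacement on an arbitrary graph}

Let $\Gamma=\Lambda_\alpha$, where $\Lambda$ and $\alpha$ are non-elementary. Until Section \ref{subsec:proof} both are also locally unknotted, unless stated otherwise. Put $V=N(\Gamma)$, $M=E(V)$ and $\Sigma=\partial V$. The pair of pants $P=M\cap\partial B$ cuts $M$ into $X\subset B$ and $Y$. The surface $F=\Sigma\cap B$ is also a pair of pants, and $x,y,z$ now denote the components of $\partial P=\partial F$ as well.

If $\Gamma$ is a theta-curve, then $Y$ is the exterior of a second $\tau$-tangle. We then write $X_1,X_2$ for the two sides, in either order, and $F_i=\Sigma\cap X_i$.

If $\Gamma$ is a handcuff graph, let $L_0$ be the loop meeting $B$, let $L$ be the other loop, and let $w$ be the meridian of $L$. The surface $\Sigma\cap Y$ consists of an annulus $F_0$ between $y$ and $z$ and a one-holed torus $T$ bounded by $x$. Thus $\partial Y$ is the union of $T$ and the one-holed torus $T_0=P\cup F_0$.

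A curve on $\partial X$ or $\partial Y$ is \emph{normal} if $\partial P$ cuts it into essential arcs. Its \emph{type} lists its numbers of intersections with $x,y,z$. A \emph{polygon} is a properly embedded disk with normal boundary. We speak of bigons, rectangles and hexagons according to the number of corners on $\partial P$.

\subsection{The exterior of $V_\alpha$}\label{subsec:exterior}
For atoroidal tangles, the essentiality of $P$ and the classification of rectangles and annuli are due to Ozawa-Wang \cite{OW}. The $I$-bundles below appear in the work on JSJ decompositions in \cite{KOW}. We give proofs because we need toroidal tangles and the explicit boundary curves. Three observations are used repeatedly.

\begin{enumerate}[label=(\Alph*)]
\item\label{A} \emph{If a submanifold $Z$ of $X$ or $Y$ is bounded by a torus containing an edge meridian $e$, then $Z$ is a solid torus with longitude $e$.} Indeed, $Z$ and a $2$-handle along $e$ form a ball that meets the graph in an arc with exterior $Z$.

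\item\label{B} \emph{In a genus two handlebody, a boundary curve $c$ that bounds no disk misses at most one non-separating disk, up to isotopy} (cf.\ \cite{FK}). Cut along such a disk. In the resulting solid torus every disk missing $c$ is boundary-parallel. A second disk disjoint from the first is therefore parallel to it or separating. If it meets the first essentially, an outermost arc based at one scar encloses the other, and the two scars carry different numbers of endpoints, which is absurd.

\item\label{C} \emph{In $H_1(X)=\langle x,y,z\mid x+y+z\rangle$, a normal curve of type $(2k,0,0)$ represents $\pm x$ if $k$ is even, and $0$ or $\pm(y-z)$ if $k$ is odd.} Such a curve splits the four holes of $\partial X|(y\cup z)$ into two pairs, and the holes adjacent to $P$ form a pair exactly when $k$ is even.
\end{enumerate}

\subsubsection{Irreducibility and local knots}
Suppose $H\subset X$ is a polygon of type $(d,1,0)$. Orient $x$ as part of the boundary of $P\subset\partial X$. Label the corners on $x$ cyclically by $\mathbb Z_d$, so that the seam in $P$ ends at $0$. The end $s\in\mathbb Z_d$ of the seam in $F$ is the \emph{shift} of $H$.

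\begin{lemma}\label{lm:shift}
If $H$ exists, it is unique up to isotopy, and $\alpha$ is $\epsilon\frac{2s}{d}$-rational, where $\epsilon$ is a universal sign. For $d>1$, a normal curve of type $(1,1,0)$ disjoint from $H$ exists if and only if $s=\pm1$. It is then unique and cobounds an annulus with $z$ in $X|H$.
\end{lemma}
\begin{proof}
The waves of $\partial H$ join $k$ to $-k$ in $P$, and $k$ to $2s-k$ in $F$. Hence $d$ is odd, $s$ is prime to $d$, and $(d,s)$ determines $\partial H$ up to twists along $x,y$. By \ref{A}, $X|H$ is a solid torus with longitude $z$. So $(d,s)$ determines $X$ with its three meridians, and hence $\alpha$. In the rational tangle of slope $2j/d$, the string ending at $y$ is parallel to an arc of that slope in the four-punctured sphere. This gives a polygon of type $(d,1,0)$, and following the arc shows that its shift is $\epsilon j$. Uniqueness of $H$ follows from \ref{B} with $c=z$.

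The two seams of a disjoint curve of type $(1,1,0)$ are parallel to those of $H$. Its point on $x$ is therefore adjacent to both $0$ and $s$. This is possible exactly when $s=\pm1$, and then in only one way. The curve is non-separating, misses $z$, and is not parallel to $\partial H$, so it is parallel to $z$ on the torus $\partial(X|H)$.
\end{proof}

\begin{lemma}\label{lm:essential}
The surface $P$ is incompressible and $\partial$-incompressible, and $M$ is $\partial$-irreducible. This remains true if $\Lambda$ and $\alpha$ have local knots.
\end{lemma}
\begin{proof}
The curves $x,y,z$ are non-zero in $H_1(X)$, so $P$ is incompressible in $X$. A bigon of type $(1,1,0)$ makes $\alpha$ trivial, by Lemma \ref{lm:shift}. A bigon of type $(2,0,0)$ separates $y$ from $z$, by \ref{C}. Applying \ref{A} to the side containing $y$ then gives a bigon of type $(1,1,0)$. This settles $X$, and also $Y$ for a theta-curve.

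Let $\Gamma$ be a handcuff graph. If an essential curve in $T_0$ or $T$ bounds a disk in $Y$, then so does $x$. Applying \ref{A} to both sides of that disk shows that $\Lambda$ is trivial. The remaining possibility is a bigon of type $(2,0,0)$. By \ref{A} it gives $Y\cong T_0\times I$, with $T=T_0\times\{1\}$. Since $y,w$ form a basis of $H_1(Y)$, their projections meet once, and $\Lambda$ is $\htwo$.

A compressing disk of $\Sigma$ can now be moved off $P$. Its boundary is then parallel into $\partial P$ or lies in $T$, and both have been excluded.

Finally, pinching a knot exterior onto a solid torus gives a map from the exterior of a graph or tangle to that of its core, which is a homeomorphism on the boundary. By Dehn's lemma, tying local knots thus creates no new curves bounding disks in $X$ or $Y$.
\end{proof}

\begin{lemma}\label{lm:spheres}
A sphere $S$ meeting $\Gamma$ in at most three points can be moved off $\partial B$ by an isotopy preserving $\Gamma$. In particular, $\Gamma$ is locally unknotted.
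\end{lemma}
\begin{proof}
Some innermost disk $D'\subset S$ meets $\Gamma$ at most once, and $\partial D'$ bounds a disk $D\subset\partial B$ meeting $\Gamma$ at most once. By Lemma \ref{lm:essential}, no sphere meets $\Gamma$ exactly once. So $D\cup D'$ bounds a ball on one side of $\partial B$ which misses $\Gamma$ or meets it in an arc. The arc is unknotted, and an isotopy across the ball reduces the intersection.
\end{proof}

Consequently the core of any composite graph $\Lambda_\alpha$ is $(\Lambda^\circ)_{\alpha^\circ}$.

\begin{lemma}\label{lm:local}
Let $\Gamma$ be a composite spine of $V$, possibly with local knots, and let $C$ be a local knot of another spine $\Gamma'$. Then $\Gamma$ can be isotoped in $V$ to meet $C$ in the same arc as $\Gamma'$.
\end{lemma}
\begin{proof}
The non-trivial knot exterior $Z=C\cap M$ is bounded by an annulus in $\Sigma$ and an essential annulus $A$, both with meridional core. Put $A$ and $P$ in minimal position, and suppose $A\cap P$ contains an arc. Then some component of $P\cap Z$ has a boundary curve made of spanning arcs of these two annuli. This curve is essential and non-meridional in $\partial Z$, so $P\cap\partial Z$ contains no meridional curve. Since $P$ is a pair of pants, the component must be a disk, which is impossible. Hence $\partial A$ misses $\partial P$. The only meridians of $V$ missing $\partial P$ are the edge meridians of $\Gamma$, and the claim follows.
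\end{proof}

\subsubsection{Rectangles}
Cap off $\alpha$ with a trivial tangle to obtain a theta-curve. A rectangle $R\subset X$ of type $(2,1,1)$ extends to a M\"obius band $\Mob$ that is bounded by the edges $y,z$ and has the edge $x$ as a spanning arc. We then call $\alpha$ a \emph{M\"obius tangle with rung $x$}. Let $J$ be the core of $\Mob$ and $N$ its odd number of half twists. If $J$ is trivial, then $\alpha$ is $\frac1N$-rational, so $|N|\ge3$. The $\pm\frac13$-rational tangles are called \emph{trefoil tangles}.

\begin{lemma}\label{lm:rectX}
If $X$ contains a rectangle, then $\alpha$ is a M\"obius tangle. Label its ends so that the rung is $x$. Up to isotopy, $R$ is the only rectangle unless $\alpha$ is a trefoil tangle. In that case there are exactly two more, $R_y$ and $R_z$, of types $(3,1,0)$ and $(3,0,1)$, and the three are disjoint.
\end{lemma}
\begin{proof}
Type $(4,0,0)$ is excluded by \ref{C}. A rectangle of type $(2,2,0)$ would be a disk in the exterior of the knot $x\cup y$ whose boundary meets the meridian twice in the same direction, which is impossible. Type $(3,1,0)$ forces a trefoil tangle, by Lemma \ref{lm:shift}. So in every case we may assume that $R$ exists.

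Now $X|R\cong E(J)$. Shrink the two scars of $R$ to points. The arcs of $\partial P$ then divide the torus $\partial E(J)$ into two squares, one from $P$ and one from $F$. They lift to the unit grid in the plane, with deck group $\{(i,j): i+j\text{ even}\}$. Horizontal edges come from $x$, and vertical edges alternately from $y$ and $z$. The meridian of $J$ is $(0,2)$ and $\partial\Mob$ is $(2,0)$, so the preferred longitude is $(1,\pm N)$.

A rectangle $R'$ that cannot be moved off $R$ has two outermost subdisks in $E(J)$. Each determines a loop based at a vertex. If the loop is trivial on the torus, it encloses the other vertex and crosses at least three edges. Otherwise $J$ is trivial, and the loop is the preferred longitude and crosses at least $|N|-1\ge2$ horizontal edges. As $R'$ has only four corners, it would have type $(4,0,0)$, a contradiction.

So let $R'$ be disjoint from $R$ and not parallel to it. If $\partial R'$ is trivial on the torus, it encloses both vertices and crosses at least three edges twice each, which is too many. Hence $J$ is trivial and $\partial R'$ has class $(1,\pm N)$, so it has at least $|N|+1$ corners. Thus $|N|=3$, and $\partial R'$ is determined by the one vertical edge it crosses. The two resulting curves are disjoint straight lines, and they bound disks.
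\end{proof}

For a trefoil tangle, number the corners of $R\cup R_y\cup R_z$ on $x$ cyclically by $0,\dots,7$. For a suitable starting point and direction, the grid gives:
\begin{equation}\label{eq:pattern}
\begin{array}{llll}
\text{in }P:&\text{seams }0,1\to y,&\text{seams }4,5\to z,&\text{waves }\{2,7\},\{3,6\};\\
\text{in }F:&\text{seams }3,4\to y,&\text{seams }7,0\to z,&\text{waves }\{1,6\},\{2,5\}.
\end{array}
\end{equation}
Here $R,R_y,R_z$ pass through $\{0,4\}$, $\{1,3,6\}$, $\{2,5,7\}$, respectively.

Now let $\Lambda$ be a handcuff graph. We call it \emph{cabled} if $Y$ contains a rectangle $Q$ of type $(2,1,1)$. In that case a regular neighborhood of $T_0\cup Q$ in $Y$ is a product $T_0\times I$. Its frontier is an annulus $A_*$, which cuts off a copy $E_L$ of $E(L)$. The components of $\partial A_*$ are parallel to a curve $t\subset T$. Write
\[t=q\lambda+p\mu,\qquad q\ge0,\]
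in terms of the preferred longitude $\lambda$ and the meridian $\mu$ of $L$. The rectangle $Q$ extends to an annulus that contains the bridge and joins $t$ to the other loop of $\Lambda$. Thus $\Lambda$ is determined by $(L,p,q)$. The graph $\hfour$ is the case where $L$ is trivial and $(p,q)=(-2,1)$.

By Lemma \ref{lm:essential}, $t$ bounds no disk in $E_L$. Nor is $E_L$ a solid torus with longitude $t$, since then $Y\cong T_0\times I$. Hence $A_*$ is essential, $|p|\ge2$ if $L$ is trivial, and $q\ne0$ by \ref{A}. Another rectangle of type $(2,1,1)$ has just one side in $T$, so it can be moved off $A_*$. It is then a product disk in $T_0\times I$, isotopic to $Q$.

\begin{lemma}\label{lm:rectY}
Let $\Lambda$ be a handcuff graph. Every rectangle in $Y$ has type $(2,1,1)$ or $(4,0,0)$, and meets $w$. If $Y$ contains a rectangle, or a hexagon of type $(4,1,1)$ with a side in $T$ parallel to $w$, then $\Lambda$ is cabled.
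\end{lemma}
\begin{proof}
No polygon has its boundary in $T_0$, so the two types are the only ones. Let $\Delta$ be a rectangle of type $(4,0,0)$ or a hexagon as stated. Then $\partial\Delta$ has two arcs in each of $T_0$ and $T$. Two disjoint essential arcs in a one-holed torus are parallel exactly when their ends are not interlaced. For the rectangle, both arcs in $T_0$ are parallel to $e:=y$. For the hexagon, the arcs in $T_0$ are not parallel. Since $\partial\Delta$ is connected, both arcs in $T$ are then parallel to $e:=w$.

The two arcs parallel to $e$ cut off an annulus around $e$, whose boundary contains two opposite arcs of $x-\partial\Delta$. On the other side of $x$, these two arcs lie on the same piece: the band between two parallel arcs, or the octagon complementary to two non-parallel arcs. Hence there is a curve that misses $\Delta$, meets $x$ twice and meets $e$ once. By \ref{A}, it bounds a disk $Q$ after twisting along $e$. When $e=w$ it also meets $y$ once, because $y$ separates the two arcs in the octagon. So $Q$ has type $(2,1,1)$.

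Finally, $Q$ meets $w$ because $q\neq0$. If a rectangle of type $(4,0,0)$ missed $w$, so would the $Q$ just constructed.
\end{proof}

\subsubsection{Essential annuli}
Call $\Gamma$ \emph{annular} in the following two cases.
\begin{itemize}
\item $\Gamma$ is a theta-curve, and both its tangles are M\"obius tangles with rung $x$, having $N_1$ and $N_2$ half twists. The two rectangles of type $(2,1,1)$ then form an essential annulus $A_0$. One boundary component, $l_y$, meets $x$ and $y$ once each and misses $z$. The other, $l_z$, meets $x$ and $z$ once each and misses $y$.
\item $\Lambda$ is a cabled handcuff graph, and $\alpha$ is a M\"obius tangle with rung $x$. Then $R\cup Q$ is a M\"obius band $\Mob_\ell\subset M$. We denote its boundary by $\ell$, oriented so that it runs through $T$ in the direction of $t$.
\end{itemize}

Let $f$ be the quadratic form on $H_1(\Sigma)$ that assigns to a curve its linking number with a parallel copy on $\Sigma$. Half twists add when two bands are joined across $\partial B$. So $A_0$ has $N_1+N_2$ half twists, and
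\begin{equation}\label{eq:ftheta}
f(\pm l_y\pm l_z)\in\{0,\,2(N_1+N_2)\}.
\end{equation}
Likewise $\Mob_\ell$ has $2pq+N$ half twists, and its core has $J$ as a connected summand. In $H_1(V)$ we have $t=qL$ and $\ell=L_0+qL$. Therefore
\begin{equation}\label{eq:fcuff}
f(t)=pq,\qquad f(\ell)=4pq+2N,\qquad \lk(t,\ell)=2pq.
\end{equation}

\begin{lemma}\label{lm:bundle}
Suppose $\Gamma$ is annular and $\alpha$ is a trefoil tangle. For a theta-curve, suppose the second tangle is one too. Then $M$ contains an $I$-bundle $\Phi$ over a surface $\Omega$, with horizontal boundary in $\Sigma$, as follows.
\begin{enumerate}
\item For a theta-curve, $\Omega$ is a pair of pants if $N_1=-N_2$ and a one-holed Klein bottle if $N_1=N_2$. The complement of $\Phi$ is a solid torus $U$.
\item For a handcuff graph with $L$ trivial and $|p|=2$, $\Omega$ is a one-holed Klein bottle, and the complement is a solid torus $U$. For other handcuff graphs, $\Omega$ is a one-holed M\"obius band, and the complement is $U\sqcup E_L$.
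\end{enumerate}
The frontier of $U$ meets a meridian disk in three spanning arcs, and is connected unless $\Omega$ is a pair of pants. Every essential annulus in $M$ can be isotoped to be vertical in $\Phi$ or disjoint from $\Phi$.
\end{lemma}
\begin{proof}
The rectangles $R,R_y,R_z$ cut $X$ into two hexagonal prisms. One of them, $\Pi$, has its hexagons in $F$ and contains the three bands of $P$ between parallel arcs of \eqref{eq:pattern}. The other has its hexagons in $P$.

For a theta-curve, let $\Phi=\Pi_1\cup\Pi_2$, and let $U$ be the union of the other two prisms. If $N_1=-N_2$, then $M$ is the double of $X_1$, and $\Omega$ is a pair of pants. If $N_1=N_2$, the pattern on $X_2$ is the image of \eqref{eq:pattern} under $k\mapsto1-k$. The six rectangles then form a single annulus. The hexagon of $\Pi_1$ containing the intervals $[2,3]$ and $[4,5]$ of $x$ is adjacent to both hexagons of $\Pi_2$. So $\Omega$ is non-orientable, with one boundary component and $\chi=-1$.

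For a handcuff graph, take two copies of $Q$, through $\{0,5\}$ and $\{1,4\}$. Take also the rectangle $Q_0$ through $2,3,6,7$ that is the frontier of $N(Q\cup F_0)$ in $Y$. These cut $Y$ into a cube, a prism with its hexagons in $P$, and a copy of $E_L$. In the last piece, $A_*$ appears as the union of $Q_0$ and the band of $P$ between the waves. Let $U$ be the union of the two prisms with hexagons in $P$. Let $\Phi$ be the union of $\Pi$, the cube and a collar of $A_*$. The six rectangles in the frontier of $U$ again form a single annulus. So $\Omega$ has two boundary components and $\chi=-1$, and it is non-orientable because $\Mob_\ell\subset\Phi$. If $L$ is trivial and $|p|=2$, then $E_L$ is an $I$-bundle over a M\"obius band, and we add it to $\Phi$.

Let an essential annulus meet the frontier of $\Phi$ minimally. An arc of intersection would give a meridian disk of a complementary piece meeting the frontier in just two spanning arcs, and there is no such disk. There are no circles of intersection either, since an incompressible annulus in $\Phi$ with a boundary component on the frontier is boundary-parallel. Finally, essential annuli in an $I$-bundle are isotopic to vertical ones.
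\end{proof}

We recall the essential simple closed curves on a one-holed Klein bottle. Besides the boundary, there is one two-sided non-separating curve $\delta$. There are one-sided curves $\gamma_k$, $k\in\mathbb Z$, each meeting $\delta$ once, and the boundaries of their neighborhoods. The twist along $\delta$ takes $\gamma_k$ to $\gamma_{k+1}$, and the only one-sided curves disjoint from $\gamma_k$ are $\gamma_{k\pm1}$. The annulus over $\delta$ is the only vertical annulus whose boundary components are not parallel in $\Sigma$.

\begin{lemma}\label{lm:anntheta}
Let $\Gamma$ be an annular theta-curve and $A\subset M$ an essential annulus. Then $\partial A$ is isotopic to $l_y\cup l_z$ in each of the following cases:
\begin{enumerate}
\item the tangles are not both trefoil tangles, and $\partial A$ crosses $\partial P$;
\item both are trefoil tangles, and the components of $\partial A$ are non-separating and non-parallel.
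\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $P$ cuts $A$ into rectangles. By Lemma \ref{lm:rectX} none has a wave in $P$, so they are all parallel to the two rectangles of $A_0$. In (ii), apply Lemma \ref{lm:bundle}. If $\Omega$ is a Klein bottle, both $A$ and $A_0$ lie over $\delta$. If $\Omega$ is a pair of pants, each component of $\partial A$ is parallel to $l_y$, to $l_z$, or to the double of a wave, which is separating.
\end{proof}

\begin{lemma}\label{lm:anncuff}
Let $\Gamma$ be an annular handcuff graph, and let $A$ be an essential annulus whose boundary crosses $\partial P$. If $\alpha$ is not a trefoil tangle, then $A$ is the frontier of $N(\Mob_\ell)$. If $\alpha$ is a trefoil tangle, then $A$ is one of the following.
\begin{enumerate}
\item The frontier of $U$. Its boundary curves have class $u=\ell+t\in H_1(\Sigma)$, and $f(u)=9pq+2N$.
\item The frontier of a neighborhood of a vertical M\"obius band. When $L$ is trivial and $|p|=2$, the boundary of the band is a curve $c_k$, $k\ne0$, of class $t-ku$. Here $c_1=\ell$ up to orientation, and
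\[f(c_k)=pq(3k-1)^2+2Nk^2.\]
\item The annulus over $\delta$, if $L$ is trivial and $|p|=2$. Its boundary curves $\delta_1,\delta_2$ satisfy $u=\pm\delta_1\pm\delta_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\alpha$ is not a trefoil tangle, then $P$ cuts $A$ into copies of $R$ and $Q$, by Lemmas \ref{lm:rectX} and \ref{lm:rectY}. The first claim follows. Otherwise the list follows from Lemma \ref{lm:bundle}, and it remains to find the classes.

In the notation of that proof, the arcs $0\to5$, $1\to4$, $2\to3$, $7\to6$ in $T$ are parallel and have the same direction, say that of $t$. One boundary curve $u$ of the frontier of $U$ is
\[0\to5\to2\to3\to y\to z\to0.\]
The curves $u,\ell,t$ cobound a pair of pants in the horizontal boundary of $\Phi$, so $u=\pm\ell\pm t$. Both $u$ and $\ell$ run once from $y$ to $z$ across $F_0$. The first runs twice along $t$ in $T$, and the second once. Hence $u=\ell+t$.

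In the Klein bottle case, $\delta_1,\delta_2,u$ cut $\Sigma$ into two pairs of pants, which gives (iii). Let $c_k$ be the preimage of $\gamma_k$, indexed so that $c_0=t$ and $c_1=\ell$ as unoriented curves. The twist along $\delta$ lifts to twists along $\delta_1$ and $\delta_2$. So $c_k=t+k\eta$, where $\eta$ is a combination of $\delta_1,\delta_2$ and $\eta=\pm\ell-t$. Both $\eta$ and $u$ have intersection number zero with $\delta_1$, while $t$ does not. Therefore $\eta=-u$. The values of $f$ follow from \eqref{eq:fcuff}.
\end{proof}

\subsection{Decomposing surfaces}\label{subsec:two}
Let $\Gamma'=\Lambda'_{\alpha'}$ be a second locally unknotted composite spine of $V$, not isotopic to $\Gamma$ in $V$. Its data carry primes. Isotope $P'$ so that first $\partial P\cap\partial P'$ and then $P\cap P'$ is minimal. By Lemma \ref{lm:essential}, $P\cap P'$ consists of arcs and circles essential in both surfaces. We call the components of $P'|P$ and of $P|P'$ \emph{pieces}.

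Let $m=(m_x,m_y,m_z)$ count the points of $\partial P'$ on $x,y,z$, and define $m'$ symmetrically. All entries are even, since the surfaces separate, and $m,m'$ have the same sum. The triple $m$ determines the pattern of arcs in $P$, and equally in $F$. There are $(m_x-m_y-m_z)/2$ waves at $x$ if this number is positive, and none otherwise.

Since the spines are not isotopic, $m\ne0$. If $\Gamma$ is a handcuff graph, then $m_y=m_z$. Also $m_x>0$ in that case, because $x,y,w$ are the only meridians missing $x$.

\begin{lemma}\label{lm:basic}\hfill
\begin{enumerate}
\item Each component of $\partial P'$ meeting $\partial P$ contains at least two \emph{bends}. A bend is an arc of $\partial P'|\partial P$ that is a wave in $F$ \textup(in $F_1$ or $F_2$, for a theta-curve\textup), or an arc in $T$ parallel to $w$.
\item We cannot have both $m_y=m_z=0$ and $m'_y=m'_z=0$.
\end{enumerate}
\end{lemma}
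\begin{proof}
(i) The disk in $V$ bounded by the component meets the disks bounded by $\partial P$ in arcs. It has at least two outermost subdisks, and each gives a bend.

(ii) In that case $P'$ is cut along parallel waves, and adjacent pieces lie on opposite sides of $P$. So $X$ contains either a rectangle of type $(4,0,0)$, or an annulus between a curve of type $(2,0,0)$ and a curve parallel to $y$ or $z$. Both contradict \ref{C}.
\end{proof}

In particular, if $\Gamma$ is a theta-curve, then $P$ contains waves, and we choose labels so that they are based at $x$. Moreover,
\begin{equation}\label{eq:waves}
\#\{\text{non-zero entries of }m'\}\le\#\{\text{waves in }P\}\qquad(\Gamma\text{ a theta-curve}).
\end{equation}

Call a handcuff graph $\Gamma$ \emph{sparse} if no rectangular piece of $P'$ lies in $Y$. Call a theta-curve $\Gamma$ \emph{sparse} if one of $X_1,X_2$ contains no such piece. If $\Gamma$ is not sparse, then by Lemmas \ref{lm:rectX} and \ref{lm:rectY} either $\Lambda$ is cabled or $\Gamma$ is an annular theta-curve.

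\begin{lemma}\label{lm:sparse}
Suppose $\Gamma$ and $\Gamma'$ are both sparse. Then either
\begin{enumerate}
\item both are theta-curves and, after relabeling, $m=m'=(6,2,0)$; or
\item both are handcuff graphs, $\Lambda$ is cabled and $\alpha$ is a trefoil tangle.
\end{enumerate}
\end{lemma}
\begin{proof}
Adjacent rectangular pieces lie on opposite sides, so neither surface contains three parallel arcs. The triple $(6,2,2)$ also puts rectangles on both sides. Up to order, $m$ and $m'$ are therefore among
\begin{gather*}
(2,0,0),\ (4,0,0),\ (4,2,0),\ (6,2,0),\ (8,2,2)\qquad\text{with }1,2,1,2,2\text{ waves},\\
(2,2,0),\ (2,2,2),\ (4,2,2),\ (4,4,4)\qquad\text{with no waves}.
\end{gather*}

\emph{Case 1: two theta-curves.} Both triples are in the first row, whose members have distinct sums, so $m=m'$. Lemma \ref{lm:basic}(ii) and \eqref{eq:waves} leave only $(6,2,0)$.

\emph{Case 2: $\Gamma$ is a handcuff graph and $\Gamma'$ a theta-curve.} By \eqref{eq:waves} with the roles exchanged, $m$ has at most two non-zero entries. Thus $m_y=m_z=0$ and the common sum is at most $4$. As $m'$ is in the first row, this contradicts Lemma \ref{lm:basic}(ii).

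\emph{Case 3: two handcuff graphs.} A sum at most $4$ is again excluded by Lemma \ref{lm:basic}(ii). If the sum is $6$ or $8$, then $m=m'$ is $(2,2,2)$ or $(4,2,2)$. Both arcs of $y'$ must then be bends, but one lies in $F$, which contains no waves.

So the sum is $12$, and $P'$ consists of three rectangles in $X$ and two hexagons in $Y$. The types of the rectangles add up to the even triple $m$. By Lemma \ref{lm:rectX}, they are therefore $R,R_y,R_z$. Hence $\alpha$ is a trefoil tangle and $m=(8,2,2)$. No arc in $P$ has both ends on $y\cup z$, so no hexagon has two sides in $F_0$. Both hexagons thus have type $(4,1,1)$. There are at least six bends and only two waves in $F$, so a hexagon has a side in $T$ parallel to $w$. By Lemma \ref{lm:rectY}, $\Lambda$ is cabled.
\end{proof}

In the next two lemmas, a statement such as ``$\Gamma$ is $\Gamma_r$'' includes the given decomposition along $\partial B$.

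\begin{lemma}\label{lm:annular}
Suppose $\Lambda$ is a cabled handcuff graph or $\Gamma$ is an annular theta-curve. Up to a reflection of $\sphere$ and exchanging the two spines, one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ and $\Gamma'$ are both $\Gamma_{\frac13}$;
\item $\Gamma$ is $\Gamma_{\frac15}$ and $\Gamma'$ is its mirror image;
\item $\Gamma$ is $\Theta_{-\frac13,-\frac13}$ and $\Gamma'$ is $\Gamma_{\frac13}$.
\end{enumerate}
In \textup{(a)} and \textup{(b)}, $t=\ell'$ and $t'=\ell$, and $\Gamma'$ is determined by $\Gamma$ up to isotopy in $V$.
\end{lemma}
\begin{proof}
Let $A$ be $A_*$ or $A_0$, as appropriate. We first show that $\partial A$ crosses $\partial P'$. Its components are not meridians. So if they miss $\partial P'$, then $\Gamma'$ is a handcuff graph and they lie in $T'$. For $A_0$ this is impossible, as $l_y,l_z$ are disjoint and non-parallel. For $A_*$, the curve $t$ would miss both $y$ and $y'$. Then $y=y'$ by \ref{B}, contradicting Lemma \ref{lm:basic}(ii).

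Hence $P'$ cuts $A$ into rectangles, lying alternately on its two sides. Thus $\alpha'$ is a M\"obius tangle, and the other side is a M\"obius tangle or a cabled graph. A rectangle in a M\"obius tangle meets $P'$ in two non-parallel arcs, each with an end on the rung. Every arc of $A\cap P'$ borders a rectangle on each side. By Lemmas \ref{lm:rectX} and \ref{lm:rectY}, the two rungs of a theta-curve must therefore agree, and the rung of a handcuff graph must be $x'$. So $\Gamma'$ is annular. By symmetry $\Gamma$ is annular too, and the boundary of $A'_*$ or $A'_0$ crosses $\partial P$.

\emph{Case 1: two theta-curves.} By Lemma \ref{lm:anntheta}, $\{l_y',l_z'\}=\{l_y,l_z\}$. Then $\{y',z'\}=\{y,z\}$ by \ref{B}, contradicting Lemma \ref{lm:basic}(ii).

\emph{Case 2: $\Gamma$ is a theta-curve and $\Gamma'$ a handcuff graph.} Since $A_*'$ has parallel boundary components, Lemma \ref{lm:anntheta} shows that both tangles of $\Gamma$ are trefoil tangles. Since $A_0$ has non-parallel ones, it falls under Lemma \ref{lm:anncuff}(iii) for $\Gamma'$. So $\alpha'$ is a trefoil tangle, $L'$ is trivial and $|p'|=2$. By \eqref{eq:ftheta},
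\[9p'q'+2N'\in\{0,\,2(N_1+N_2)\}.\]
The left side is $\pm18q'\pm6$ with $q'\ge1$, and the right side has absolute value at most $12$. Up to reflection, $(p',q',N')=(-2,1,3)$ and $N_1=N_2=-3$. This is (c).

\emph{Case 3: two handcuff graphs.} By Lemma \ref{lm:anncuff}, $E_L$ is isotopic to $U'$ or to a neighborhood of a M\"obius band. Thus $L$ is trivial, and $|p|=3$ or $2$, respectively. Symmetrically, $L'$ is trivial and $|p'|\ge2$. If $E_L=U'$, then $t=\pm u'$ is primitive in $H_1(V)$, so $q=1$ and $\pm3=9p'q'\pm6$. This is impossible. Hence $|p|=2$, and likewise $|p'|=2$.

We claim that $t=\ell'$. This is immediate unless $\alpha'$ is a trefoil tangle, in which case $t=c'_k$ with $k\ne0$. The divisibility $q$ of $t$ in $H_1(V)$ then divides $k$, since the coefficient of $L_0'$ in $c_k'$ is $-k$. Comparing the values of $f$ gives
\[|k|\ge q=\bigl|q'(3k-1)^2\pm3k^2\bigr|\ge(3k-1)^2-3k^2\ge k^2.\]
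The last inequality is strict unless $k=1$, and the claim follows.

Symmetrically, $t'=\ell$. As $\ell,\ell'$ are primitive in $H_1(V)$, we have $q=q'=1$. So \eqref{eq:fcuff} gives
\[p=4p'+2N',\qquad p'=4p+2N.\]
Reflect so that $p=-2$. Then $(p',N,N')$ is $(-2,3,3)$ or $(2,5,-5)$. The core of $\Mob_\ell$ is the core of $E_{L'}$, an unknot, so $J$ is trivial. Likewise $J'$ is trivial. This gives (a) or (b).

Finally, $y'$ is the unique non-separating meridian missing $t'=\ell$. Two composite handcuff spines with the same $y'$ are isotopic, by Lemma \ref{lm:basic}(ii).
\end{proof}

A rational $\tau$-tangle is invariant under a rotation that fixes $x$ and swaps $y,z$. So each $\Theta_{r,r'}$ has an orientation-preserving symmetry $\rho$ that preserves both sides of $\partial B$ and swaps $y,z$. Similarly, $\Gamma_r$ has a rotation that reverses the loop $L$.

\begin{lemma}\label{lm:theta}
If $\Gamma,\Gamma'$ are both theta-curves, then up to a reflection of $\sphere$ both are $\Theta$. They share exactly one edge meridian, which is $y$ or $z$. An orientation-preserving self-homeomorphism of $(\sphere,V)$ exchanges $\Gamma,\Gamma'$ and swaps the two sides of this meridian. The handlebody-knot $N(\Theta)$ has exactly three composite spines.
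\end{lemma}
\begin{proof}
By Lemmas \ref{lm:sparse} and \ref{lm:annular}, we may assume $m=m'=(6,2,0)$, so $z'=z$. Apart from annuli between closed curves, the pieces of $P'$ are, in order, an annulus, a rectangle, a hexagon and a rectangle. The rectangles lie on one side, say in $X_2$. They miss $z$, so they are copies of $R_y$ in a trefoil tangle. By \ref{C}, the annulus in $X_1$ joins a copy of $z$ to a curve of type $(1,1,0)$. The hexagon therefore has type $(5,1,0)$. By Lemma \ref{lm:shift} its shift is $\pm1$, and we reflect so that it is $1$.

Number the six points on $x$ cyclically so that the arcs are
\[
\begin{array}{lll}
\text{in }P:&\text{seams }1y_1,\ 2y_2,&\text{waves }\{3,6\},\{4,5\};\\
\text{in }F_1:&\text{seams }3y_1,\ 2y_2,&\text{waves }\{1,4\},\{5,6\},
\end{array}
\]
where $y_1,y_2$ are the two points on $y$. The two parallel rectangles in $X_2$ group the six points into the pairs $\{1,2\},\{3,4\},\{5,6\}$. If their seams in $F_2$ end at $3,4$, then one of these seams is $3y_1$. In that case $\partial P'$ has a component meeting $y$ once, which is not a meridian. Hence the arcs are
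\[\text{in }F_2:\quad\text{seams }5y_1,\ 6y_2,\quad\text{waves }\{1,4\},\{2,3\}.\]
The sides $X_1,X_2$ induce opposite orientations on $x$, so the rectangles also have shift $1$. The slopes of the two tangles are thus $\frac{2\epsilon}5$ and $\frac{2\epsilon}3$. Since $\frac23=-\frac13$ in $\mathbb Q/\mathbb Z$, the graph $\Gamma$ is $\Theta$ or its mirror image.

By Lemmas \ref{lm:shift} and \ref{lm:rectX}, the normal boundary curves of the pieces are unique up to isotopy. Hence $\partial P'$ is determined by $\Gamma$ and by the choice of the common meridian, and $\rho$ exchanges the two choices. So the ordered triple $(V,\Gamma,\Gamma')$ is unique up to homeomorphisms of $\sphere$.

Conversely, in the exterior of $\Theta$ these four pieces exist by Lemma \ref{lm:shift}. They fit together into a connected surface $P'$ with $\chi=-1$. Its boundary consists of $z$, the curve $y'$ formed by the two waves $\{1,4\}$, and the curve
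\[x':\quad y_2\to2\to3\to y_1\to5\to6\to y_2.\]
Cancelling the waves shows that $x',y'$ are null-homotopic in $V$, so they are meridians. Each side of $y'$ in $\Sigma|(y\cup z)$ contains one copy of $y$ and one of $z$, one adjacent to $F_1$ and the other to $F_2$. In particular $y'$ is non-separating, and $x',y',z$ are dual to a theta-curve $\Gamma'$. It is locally unknotted, by Lemma \ref{lm:local}. With respect to $(x',y',z)$, the pieces of $P$ include a rectangle of type $(3,1,0)$ on one side of $P'$ and a hexagon of type $(5,1,0)$ on the other. By Lemma \ref{lm:shift}, $\Gamma'$ is composite. Together with Lemma \ref{lm:annular}, this shows that the composite spines of $N(\Theta)$ are exactly $\Gamma,\Gamma',\rho\Gamma'$.

It remains to find the symmetry. The spines $\Gamma'$ and $\rho\Gamma'$ are exchanged by $\rho$, up to isotopy. By the first part of the proof they share $y'$ or $z$. They do not share $z$, since $y$ is not an edge meridian of $\Gamma'$. So $\rho$ preserves $y'$. It swaps the sides of $y'$, because it preserves $F_1,F_2$ and swaps $y,z$. As the triple is unique up to homeomorphism, every pair has such a symmetry. In particular, $\Gamma'\cong\Gamma$.
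\end{proof}

\begin{lemma}\label{lm:fivetwo}
The handlebody-knot $N(\Theta_{-\frac13,-\frac13})$ has two non-isotopic composite handcuff spines.
\end{lemma}
\begin{proof}
In each $X_i$ take $R_y$ and the annulus given by Lemma \ref{lm:shift}. The two tangles have equal shifts, and $X_1,X_2$ induce opposite orientations on $x$. We can therefore arrange the arcs as follows:
\[
\begin{array}{lll}
\text{in }P:&\text{seams }1y_1,\ 2y_2,&\text{wave }\{3,4\};\\
\text{in }F_1:&\text{seams }3y_1,\ 2y_2,&\text{wave }\{1,4\};\\
\text{in }F_2:&\text{seams }1y_1,\ 4y_2,&\text{wave }\{2,3\}.
\end{array}
\]
The four pieces form a pair of pants $P'$. It is bounded by two copies of $z$ and the meridian
\[x':\quad y_2\to2\to3\to y_1\to1\to4\to y_2.\]
So $P'$ decomposes a handcuff spine $\Gamma'=\Lambda'_{\alpha'}$ with $y'=z$, which is locally unknotted by Lemma \ref{lm:local}.

The pieces of $P$ include a rectangle of type $(4,0,0)$ and, on the other side of $P'$, a hexagon of type $(6,0,0)$. By \ref{C}, it is the hexagon that lies in $X'$. In a trivial tangle the only essential disk missing $y',z'$ is a bigon, so $\alpha'$ is non-trivial. The graph $\Lambda'$ is non-trivial because $M$ is $\partial$-irreducible. If it were $\htwo$, then $Y'=T_0'\times I$ would contain an annulus from the meridian $y'$ to a non-separating curve in $T'$, contrary to Lemma \ref{lm:anntheta}(ii). Hence $\Gamma'$ is composite.

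The spine $\rho\Gamma'$ has $y$ as an edge meridian, while $x'$ crosses $y$. So $\rho\Gamma'$ is not isotopic to $\Gamma'$.
\end{proof}

\subsection{Proof of Main Theorems}\label{subsec:proof}
Local knots are now allowed.

\begin{proof}[Proof of Theorem \ref{thm:spines}]
Let $\Gamma,\Gamma'$ be non-isotopic composite spines of $V$. By Lemma \ref{lm:local}, each local knot of one is a local knot of the other, on an edge with the same meridian. Untying it leaves two non-isotopic composite spines, with the same cores, of a new handlebody-knot. After finitely many steps both are locally unknotted. Lemmas \ref{lm:sparse}, \ref{lm:annular} and \ref{lm:theta} then show that the pair is one of those listed.

It remains to count the spines. For $N(\Theta)$ this is Lemma \ref{lm:theta}. The same lemma shows that the other two handlebody-knots have at most one composite theta-spine. By Lemma \ref{lm:annular}, they have at most two composite handcuff spines, and $\mathbf 7_{32}$ has no composite theta-spine. Lemmas \ref{lm:fivetwo} and \ref{lm:annular}(c) provide the three spines of $\mathbf 5_2$. Finally, $\mathbf 7_{32}$ is amphichiral by \cite[Lemma 2.11]{BPPW}. The graph $\Gamma_{\frac15}$ is not, since its loops are an unknot and a $(2,5)$-torus knot. This provides two spines of $\mathbf 7_{32}$.
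\end{proof}

\begin{lemma}\label{lm:common}
In case \textup{(a)} of Lemma \ref{lm:annular}, the only possible common edge meridian is $w=w'$. In case \textup{(b)} there is none.
\end{lemma}
\begin{proof}
We have $x\ne x'$ since $m_x>0$, and $y\neq y'$ by Lemma \ref{lm:basic}(ii). The curve $t=\ell'$ misses $y$ and meets $w'$ once, so $y\ne w'$. Likewise $y'\ne w$. If $w=w'$, then both spines are sparse by Lemma \ref{lm:rectY}. Lemma \ref{lm:sparse} then makes $\alpha$ a trefoil tangle, which excludes (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $V$ has spines $\Gamma\cong\Lambda_\alpha$ and $\Gamma'\cong\Lambda_\beta$, with $\alpha$ non-elementary.

We first show that $\beta$ is non-elementary. Otherwise, untying the local knots of $\Gamma'$ by Lemma \ref{lm:local}, we may assume $M\cong E(\Lambda^\circ)$. On the other hand, the spine $\Gamma$ exhibits $M$ as a copy of $E(\Lambda^\circ)$ with the exterior of a non-trivial tangle attached along $P$, and possibly a knot exterior attached along an annulus around $w$. Push the boundary of this copy into the interior of $M$. By Lemma \ref{lm:essential} it is incompressible, and it is not boundary-parallel since the tangle is non-trivial. Iterating gives infinitely many disjoint, pairwise non-parallel, closed incompressible surfaces in $M$. This contradicts Kneser--Haken finiteness.

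So both spines are composite. If they are isotopic, then (i) holds. Otherwise their cores, with the given decompositions, are described by Lemma \ref{lm:annular} or Lemma \ref{lm:theta}. Both cores arise from the same graph $\Lambda^\circ$. This excludes (c) of Lemma \ref{lm:annular}, and also (b), since the $(2,4)$-torus link is chiral. In case (a), Lemma \ref{lm:common} shows that both spines are $\Gamma_{\frac13}$ with the same knot tied in $L$, up to its orientation. As $\Gamma_{\frac13}$ has a rotation reversing $L$, (i) holds.

In the case of Lemma \ref{lm:theta}, up to reflection $\Gamma\cong\Theta(K)$ for some $K$. The symmetry in that lemma gives $\Gamma'\cong\Theta(-K)$. So (i) holds if $K$ is invertible, and (ii) holds otherwise. Conversely, the same symmetry shows that $N(\Theta(K))\cong N(\Theta(-K))$ for every $K$.

Finally, suppose $K$ is non-invertible and $\Theta(K)\cong\Theta(-K)$. The constituent knots are an unknot, $K$, and the sum of $K$ with a trefoil and a figure-eight knot. They are distinct, so the equivalence preserves each edge. Since $K$ is non-invertible, it must swap the vertices. By \cite[Theorem 1]{MT}, the prime factors of a theta-curve with ordered vertices are unique, as is the order of those that are not local knots. The two rational factors of $\Theta$ are locally unknotted with handlebody exteriors, so they are prime by Lemma \ref{lm:essential}. One contains a figure-eight knot and the other a trefoil, so their order cannot be reversed. This is a contradiction.
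\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chiral}]
A self-homeomorphism of $(\sphere,N(\Gamma))$ takes $\Gamma$ to a composite spine, so (ii) follows from Theorem \ref{thm:spines}.

For (i), suppose $N(\Gamma)$ is amphichiral and $\Gamma$ is not. Then $N(\Gamma)$ has two non-isotopic composite spines whose decompositions are mirror images. In Lemma \ref{lm:annular}(a) and in Lemma \ref{lm:theta}, the trefoil tangles of the two spines have the same sign. In Lemma \ref{lm:annular}(c), the spines are not homeomorphic. Only (b) remains, and by Lemma \ref{lm:common} there are no local knots in that case. The converse is clear, as $\mathbf 7_{32}$ is amphichiral.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prime}]
The condition is sufficient, because an orientation-preserving homeomorphism of a sphere with three marked points is determined up to isotopy by its permutation.

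Conversely, suppose $V_\alpha\cong V_\beta$. By Theorem \ref{thm:main} there is an equivalence $h$ from $\Lambda_\alpha$ to $\Lambda_\beta$. By Lemma \ref{lm:spheres}, we may assume that $h(\partial B)$ misses $\partial B$. Neither $B$ nor $h(B)$ contains a loop of the graph, so the two balls are disjoint or nested. If they are disjoint, $h(B)$ cuts a non-trivial tangle out of $\Lambda$, contrary to primeness. Replacing $h$ by its inverse if necessary, we may assume $B\subset h(B)$. Then $h(B)$ cuts a trivial tangle out of $\Lambda$, so the region between the two spheres is a product. Hence we may arrange $h(B)=B$. The restrictions of $h$ to $B$ and to its exterior give the required homeomorphisms.
\end{proof}

\end{document}
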